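# The sharp comparison of L¹ and uniform mixing times on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Brownian motion on a flat torus of any dimension mixes uniformly within $e+o(1)$ times its $L^1$ mixing time, where $o(1)$ depends only on the precision and tends to zero with it. The factor $e$ cannot be lowered. This gives the sharp answer, for tori, to a question of Saloff-Coste. The main step is a monotonicity theorem for the Rényi divergences of the heat kernel. It also gives the sharp constants for $L^p$ mixing, $1<p\le 2$, and the exact range of the corresponding critical times of Gaussian semigroups on the infinite-dimensional torus.

## 0. Introduction

In this paper we compare the times at which Brownian motion on a flat torus $\mathbb R^n/L$ becomes close to the Haar measure in $L^1$ and in $L^\infty$ (the definitions are in Sect. 1). Saloff-Coste asked whether the $L^1$ mixing time is comparable with the $L^2$ mixing time, or equivalently with the uniform one. See [SC, Problem 11] and the discussion in [DR]. We show that it is, independently of $n$ and $L$, and we find the best asymptotic constant.

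There are two further reasons to consider this question. The uniform mixing time is, up to normalisation, the square of the smoothing parameter of $L$ from [MR], so we also compare this parameter with its $L^1$ version. Moreover, a symmetric Gaussian semigroup on $\mathbb T^\infty$ is a projective limit of heat semigroups of flat tori, so estimates which do not involve $n$ pass to these semigroups.

## 1. Basic definitions on mixing times of flat tori

A *lattice* $L\subset\mathbb R^n$ always has rank $n$. We write $\det L$ for its covolume, $L^*$ for its dual lattice, and $dz$ for the Haar probability measure of $\mathbb R^n/L$. Norms $\|\cdot\|_p$ are taken with respect to $dz$. Functions on the torus are identified with $L$-periodic functions on $\mathbb R^n$.

Put $\gamma_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$. We use the same symbol for the Gaussian measure with this density. The *heat kernel* of the torus is
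$$
h_t(z)=\det L\sum_{\ell\in L}\gamma_t(z-\ell)=\sum_{y\in L^*}e^{-2\pi^2t|y|^2}e^{2\pi i(y,z)}. \tag{1.1}
$$
It is smooth, positive and even, and $\partial_th_t=\frac12\Delta h_t$. For a bounded periodic function $\varphi$ we have $\int_{\mathbb R^n}\varphi\,d\gamma_t=\int\varphi\,h_t\,dz$.

The norms $\|h_t\|_p$ and $\|h_t-1\|_p$ do not increase with $t$. The *$L^p$ mixing time* is
$$
\tau_p(\varepsilon)=\inf\{t>0\ |\ \|h_t-1\|_p\le\varepsilon\}.
$$
The *spectral gap* is $\lambda=2\pi^2\min_{0\ne y\in L^*}|y|^2$. From the Fourier expansion in (1.1) we get
$$
\|h_t-1\|_\infty=h_t(0)-1=\|h_{t/2}-1\|_2^2,\qquad e^{-\lambda t}\le\|h_t-1\|_1 . \tag{1.2}
$$
For $k\ge1$ and $u\ge0$ the same expansion gives
$$
h_{kt}(0)-1\le\big(h_t(0)-1\big)^k,\qquad h_{t+u}(0)-1\le e^{-\lambda u}\big(h_t(0)-1\big). \tag{1.3}
$$

Let $C(\varepsilon)$ be the supremum of $\tau_\infty(\varepsilon)/\tau_1(\varepsilon)$ over all flat tori of all dimensions. We have

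**Theorem 1.1.** *Let $0<\varepsilon<1/e$ and $\Lambda=\log(1/\varepsilon)$. Then*
$$
e\ \le\ C(\varepsilon)\ \le\ e\cdot\frac{\Lambda}{\Lambda-1}\cdot\frac{\Lambda}{\Lambda-\log\Lambda}.
$$
*In particular, $C(\varepsilon)$ is finite and tends to $e$ as $\varepsilon\to0$.*

Thus the sharp factor between the smoothing parameter and its $L^1$ version is $\sqrt e+o(1)$.

For a fixed precision the same constant appears under the *product condition* $\lambda\tau_1\to\infty$. By Salez [Sa], this is the condition for cutoff in total variation. Put
$$
\kappa(\beta)=\beta^{1/(\beta-1)},\quad \kappa(1)=e,\quad\kappa(\infty)=1,\qquad c_p=e/\kappa(p). \tag{1.4}
$$
Then $c_1=1$, $c_2=e/2$ and $c_\infty=e$.

**Theorem 1.2.** *Let $0<\varepsilon<2$, $0<\eta\le1$ and $a=-\log(1-\varepsilon/2)$.*

*(a) For every flat torus,*
$$
\tau_\infty(\eta)\le\Big(\sqrt{e\,\tau_1(\varepsilon)}+\sqrt{a/\lambda}\Big)^2+\frac{\log(1/\eta)}{\lambda}.
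$$

*(b) Let $1<p\le2$ or $p=\infty$. For every sequence of flat tori with $\lambda\tau_1(\varepsilon)\to\infty$,*
$$
\limsup\ \tau_p(\eta)/\tau_1(\varepsilon)\le c_p .
$$

*(c) There is one sequence of flat tori for which $\lambda\tau_1(\varepsilon)\to\infty$ and $\tau_p(\eta)/\tau_1(\varepsilon)\to c_p$ for all these $p$, $\varepsilon$ and $\eta$.*

The earlier bounds known to us depend on the dimension. Dadush and Regev [DR] deduced a bound for $\tau_\infty/\tau_1$ which is polylogarithmic in $n$ from their reverse Minkowski conjecture. That conjecture was proved by Regev and Stephens-Davidowitz [RS2]; see [LRR] for recent progress on the corresponding counting estimate. This method bounds $\tau_1$ from below by determinants of sublattices, and so it loses a factor $\log n$ already for $\mathbb Z^n$.

For random lattices, the gap of a factor $e$ between $L^1$ smoothing and uniform smoothing is known, see [LLB] and [DDRT]. We include a short proof of what we need in Sect. 4. The new part of Theorems 1.1 and 1.2 is that no lattice has an asymptotically larger gap. We obtain it from an exact inequality, which we consider next.

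## 2. A variant of the hypercontractivity argument from [G]

The only analytic result which we need for the main theorem is the following Poincaré inequality.

**Theorem 2.1 (Brascamp and Lieb [BL]).** *Let $\nu=e^{-U}dx$ be a probability measure on $\mathbb R^n$, where $U$ is smooth and $\operatorname{Hess}U\ge\beta I$ with $\beta>0$. Then every smooth Lipschitz function $g$ satisfies*
$$
\operatorname{Var}_\nu g\le\frac1\beta\int|\nabla g|^2d\nu .
$$

The *Rényi divergence* of order $\beta>0$ of the heat kernel is
$$
D_\beta(t)=\frac1{\beta-1}\log\int h_t^\beta\,dz,\qquad D_1(t)=\int h_t\log h_t\,dz . \tag{2.1}
$$
It is continuous in $(\beta,t)$. By (1.2), $D_2(T/2)=\log h_T(0)$.

The function $\kappa$ comes from the corresponding integral over $\mathbb R^n$:
$$
\frac1{\beta-1}\log\int_{\mathbb R^n}\gamma_t^\beta\,dx=-\frac n2\log\big(2\pi\kappa(\beta)t\big). \tag{2.2}
$$
This expression is constant along each curve $\kappa(\beta)t=T$. On a torus we get monotonicity along the same curves.

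**Main Theorem 2.2.** *For every lattice $L$ and every $T>0$, the function*
$$
\beta\longmapsto D_\beta\big(T/\kappa(\beta)\big)
$$
*is non-increasing on $(0,2]$. In particular,*
$$
\log h_{\kappa(\beta)t}(0)\le D_\beta(t)\qquad(0<\beta\le2,\ t>0), \tag{2.3}
$$
*and the case $\beta=1$ reads*
$$
\max_z h_{et}(z)\le\exp\Big(\int h_t\log h_t\,dz\Big).
$$

As in Gross's proof of hypercontractivity [G], we differentiate along a curve in the $(\beta,t)$-plane and reduce the theorem to an entropy inequality. The Gaussian logarithmic Sobolev inequality would give (3.3) below with the coefficient $(\beta-1)^2$. We need the coefficient $\beta\log\beta-\beta+1$, which is about half as large near $\beta=1$. The gain comes from the symmetry of $h_t$ about every point of $\frac12L$.

## 3. The proof of Main Theorem 2.2 and log-concave measures centred at half-periods

We begin with a contraction estimate. It is a form of the known $\chi^2$ contraction under the heat flow, see [CCSW] and [KO]. We give the proof since it is short. Below, $N$ denotes a standard Gaussian vector in $\mathbb R^n$.

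**Lemma 3.1.** *Let $X$ have the law $\nu$ of Theorem 2.1, and let $Y=X+\sqrt s\,N$, where $s>0$ and $N$ is independent of $X$. If $g$ is bounded and $\mathbb E\,g(X)=0$, then*
$$
\mathbb E\big(\mathbb E[g(X)\,|\,Y]^2\big)\le\frac{\mathbb E\,g(X)^2}{1+\beta s}.
$$

*Proof.* Write $\mathbb E[g(X)|Y]=\varphi(Y)$ with $\varphi$ bounded, and put $u(x)=\mathbb E\,\varphi(x+\sqrt sN)$. Both $\varphi(Y)$ and $u(X)$ have mean zero. Let $A=\mathbb E\,\varphi(Y)^2$ and $B=\mathbb E\,u(X)^2$.

The function $u$ is smooth and Lipschitz, and $\sqrt s\,\nabla u(x)=\mathbb E[\varphi(x+\sqrt sN)N]$. The variables $1,N_1,\dots,N_n$ are orthonormal, so Bessel's inequality gives
$$
u(x)^2+s|\nabla u(x)|^2\le\mathbb E\,\varphi(x+\sqrt sN)^2 .
$$
Integrating against $\nu$ and using Theorem 2.1, we get $(1+\beta s)B\le A$.

On the other hand, $A=\mathbb E[g(X)\varphi(Y)]=\mathbb E[g(X)u(X)]$. Hence
$$
A^2\le B\,\mathbb E\,g(X)^2\le \frac{A\,\mathbb E\,g(X)^2}{1+\beta s}. \qquad\square
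$$

Now fix $0<\beta\le2$. Write $h=h_1$, $v=\nabla\log h$ and $Z=\int h^\beta dz$. Consider the periodic function $f=h^{\beta-1}/Z$ and the probability measure $f\,d\gamma_1$ on $\mathbb R^n$. Its image on the torus is $h^\beta dz/Z$.

This measure need not be log-concave. Nevertheless, the conclusion of Lemma 3.1 holds for it when the function is $v$.

**Lemma 3.2.** *Let $X$ have the law $f\,d\gamma_1$, and let $Y=X+\sqrt s\,N$ with $N$ independent of $X$. Then*
$$
\mathbb E\,\big|\mathbb E[v(X)\,|\,Y]\big|^2\le\frac{\mathbb E\,|v(X)|^2}{1+\beta s}.
$$

*Proof.* We write $h^{\beta-1}=h\cdot h^{\beta-2}$ and expand only the first factor by (1.1). We then use
$$
|x|^2+|x-\ell|^2=\tfrac12|\ell|^2+2|x-\ell/2|^2 .
$$
This is the identity behind the addition formula for theta functions; it was applied to lattice Gaussians in [RS1]. We obtain
$$
f(x)\gamma_1(x)=\mathrm{const}\sum_{\ell\in L}e^{-|\ell|^2/4}\,e^{-U_\ell(x)},\qquad U_\ell(x)=|x-\ell/2|^2+(2-\beta)\log h(x). \tag{3.1}
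$$
Thus $f\,d\gamma_1$ is a mixture of probability measures $\nu_\ell$ proportional to $e^{-U_\ell}dx$. These measures have two properties.

First, up to an additive constant, the function $\log h(x)+|x|^2/2$ is equal to $\log\sum_\ell e^{(x,\ell)-|\ell|^2/2}$. Hence it is convex, and $\operatorname{Hess}\log h\ge-I$. Since $2-\beta\ge0$, we get
$$
\operatorname{Hess}U_\ell\ge2I-(2-\beta)I=\beta I. \tag{3.2}
$$

Second, $h(\ell-x)=h(x)$, because $h$ is even and periodic. So the map $x\mapsto\ell-x$ preserves $\nu_\ell$ and changes the sign of $v$. Therefore $\int v\,d\nu_\ell=0$.

We may generate $X$ by first choosing $\ell$ with the weights of the mixture, and then choosing $X$ with the law $\nu_\ell$. We take $N$ independent of both. The coordinates of $v$ are bounded, so Lemma 3.1 applies to each of them conditionally on $\ell$. By Jensen's inequality,
$$
\mathbb E\,\big|\mathbb E[v(X)|Y]\big|^2\le\mathbb E\,\big|\mathbb E[v(X)|Y,\ell]\big|^2\le\frac{\mathbb E\,|v(X)|^2}{1+\beta s}.\qquad\square
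$$

For arbitrary $t>0$, let $\mu$ be the probability measure on the torus proportional to $h_t^\beta dz$. Put
$$
H=\int\log\frac{d\mu}{h_t\,dz}\,d\mu,\qquad V=\int|\nabla\log h_t|^2d\mu .
$$

**Lemma 3.3.** *For $0<\beta\le2$,*
$$
H\le(\beta\log\beta-\beta+1)\,\frac{tV}2 . \tag{3.3}
$$

*Proof.* Replacing $(L,t)$ by $(L/\sqrt t,1)$ changes neither $H$ nor $tV$, so we may assume $t=1$. Then $H=\int f\log f\,d\gamma_1$ and $V=\mathbb E|v(X)|^2$, where $X$ is as in Lemma 3.2.

We use the standard semigroup interpolation [BE]. For $0\le r\le1$ put $f_r=f*\gamma_{1-r}$. These functions are smooth, periodic and bounded away from zero, and
$$
\big(\partial_r+\tfrac12\Delta\big)(f_r\log f_r)=\frac{|\nabla f_r|^2}{2f_r}.
$$
The integral $\int f_r\log f_r\,d\gamma_r$ is equal to $H$ at $r=1$. It vanishes at $r=0$, since $f_0(0)=1$. Hence
$$
H=\frac12\int_0^1I(r)\,dr,\qquad I(r)=\int\frac{|\nabla f_r|^2}{f_r}\,d\gamma_r . \tag{3.4}
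$$

For $0<r<1$, let $(X,W)$ have the joint density $f(x)\gamma_r(w)\gamma_{1-r}(x-w)$. Then $X$ has the law $f\,d\gamma_1$, and $W$ has the law $f_r\,d\gamma_r$. Since $\nabla f=(\beta-1)fv$, we have
$$
\nabla\log f_r(W)=(\beta-1)\,\mathbb E[v(X)\,|\,W].
$$
Given $X$, the vector $W$ is Gaussian with mean $rX$ and covariance $r(1-r)I$. Thus $W/r=X+\sqrt s\,N$ with $s=(1-r)/r$ and $N$ independent of $X$. Lemma 3.2 gives
$$
I(r)\le(\beta-1)^2\,\frac{r}{\beta-(\beta-1)r}\,V .
$$
It remains to substitute this in (3.4) and to note that
$$
(\beta-1)^2\int_0^1\frac{r\,dr}{\beta-(\beta-1)r}=\beta\log\beta-\beta+1.\qquad\square
$$

*Proof of Main Theorem 2.2.* Let $\beta\ne1$. Differentiating (2.1) in $\beta$, we get
$$
\partial_\beta D_\beta(t)=\frac{(\beta-1)\int\log h_t\,d\mu-\log\int h_t^\beta dz}{(\beta-1)^2}=\frac H{(\beta-1)^2}.
$$
The heat equation and integration by parts on the torus give
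$$
\partial_tD_\beta(t)=\frac{\beta}{2(\beta-1)}\cdot\frac{\int h_t^{\beta-1}\Delta h_t\,dz}{\int h_t^\beta dz}=-\frac{\beta V}2 .
$$
Along the curve $t=T/\kappa(\beta)$ we have
$$
\frac{dt}{d\beta}=t\,\frac{\beta\log\beta-\beta+1}{\beta(\beta-1)^2}.
$$
Therefore, by Lemma 3.3,
$$
\frac d{d\beta}D_\beta\big(T/\kappa(\beta)\big)=\frac{H-(\beta\log\beta-\beta+1)\,tV/2}{(\beta-1)^2}\le0 .
$$
By continuity at $\beta=1$, the function is non-increasing on the whole of $(0,2]$. Its value at $\beta=2$ is $\log h_T(0)$, which gives (2.3). $\square$

## 4. Proof of Theorems 1.1 and 1.2 and lattices with the extremal ratio

The $L^1$ distance controls the divergences of order $\beta<1$. This is why we need Main Theorem 2.2 on both sides of $\beta=1$. We write $p'$ for the exponent conjugate to $p$.

**Lemma 4.1.** *Let $m=\int\min(h_t,1)\,dz=1-\frac12\|h_t-1\|_1$. Let $0<\delta<1$, and let $1<p\le2$ or $p=\infty$. Then*
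$$
\|h_s\|_p\le m^{-1/\delta}\qquad\text{for all }\ s\ge\frac{c_p\,t}{1-\delta}. \tag{4.1}
$$

*Proof.* Put $\beta=1-\delta$. Since $h_t^\beta\ge\min(h_t,1)$, we have $D_\beta(t)\le\delta^{-1}\log(1/m)$.

Let $s_0=\kappa(\beta)t/\kappa(p)$. For $p\le2$, Main Theorem 2.2 gives
$$
p'\log\|h_{s_0}\|_p=D_p(s_0)\le D_\beta(t).
$$
For $p=\infty$, (2.3) gives $\log\|h_{s_0}\|_\infty\le D_\beta(t)$. In both cases $\|h_{s_0}\|_p\le m^{-1/\delta}$.

Finally, the inequality $\log(1/\beta)\le(1-\beta)/\beta$ shows that $\beta\kappa(\beta)\le e$. Hence $s_0\le c_pt/(1-\delta)$. $\square$

*The upper bound in Theorem 1.1.* Take $t=\tau_1(\varepsilon)$, $\delta=1/\Lambda$ and $s=et/(1-\delta)$. Since $\varepsilon<1/2$, we have $-\log(1-\varepsilon/2)\le\frac23\varepsilon$. By Lemma 4.1,
$$
\log h_s(0)\le\tfrac23\,\varepsilon\Lambda\le\tfrac2{3e}<\tfrac14 .
$$
On $[0,\frac14]$ we have $e^x-1\le\frac32x$, and so $h_s(0)-1\le\varepsilon\Lambda$.

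Put $k=\Lambda/(\Lambda-\log\Lambda)\ge1$. By (1.3), $h_{ks}(0)-1\le(\varepsilon\Lambda)^k=\varepsilon$. Thus $\tau_\infty(\varepsilon)\le ks$, as required.

*Theorem 1.2(a).* Take $t=\tau_1(\varepsilon)$. By Lemma 4.1 and the second inequality in (1.3),
$$
\tau_\infty(\eta)\le\frac{et}{1-\delta}+\frac a{\lambda\delta}+\frac{\log(1/\eta)}\lambda\qquad(0<\delta<1).
$$
For $A,B>0$, the minimum of $A/(1-\delta)+B/\delta$ is $(\sqrt A+\sqrt B)^2$. This proves (a).

*Theorem 1.2(b).* For $p=\infty$ it follows from (a). Let $1<p\le2$. Convolution with $h_u-1$ has norm at most $2$ on $L^1$ and norm $e^{-\lambda u}$ on $L^2$. By the Riesz–Thorin theorem, its norm on $L^p$ is at most $2e^{-2\lambda u/p'}$. It sends $h_s$ to $h_{s+u}-1$, so Lemma 4.1 gives
$$
\tau_p(\eta)\le\frac{c_p\,\tau_1(\varepsilon)}{1-\delta}+\frac{p'}{2\lambda}\Big(\frac a\delta+\log\frac2\eta\Big).
$$
We divide by $\tau_1(\varepsilon)$, pass to the limit along the sequence, and then let $\delta\to0$.

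For sharpness we use Siegel's mean value theorem [Si]: if $n\ge2$ and $F\ge0$ is integrable, then the average of $\sum_{0\ne\ell\in L}F(\ell)$ over the lattices of covolume $1$ is equal to $\int_{\mathbb R^n}F\,dx$.

**Lemma 4.2.** *For every $n\ge2$ there is a lattice $L_n\subset\mathbb R^n$ of covolume $1$ such that*
$$
\|h_{t_n}-1\|_1\le\varepsilon_n,\qquad\text{where}\quad t_n=\frac{\exp(2n^{-1/4})}{2\pi e},\quad\varepsilon_n=\frac4{\sqrt n}+\exp\big(-\tfrac14n^{3/4}\big).
$$

*Proof.* Put $\delta=n^{-1/4}$. Let $g$ be equal to $\gamma_{t_n}$ on the set $|x|^2\ge(1-\delta)nt_n$ and to zero elsewhere. Then $g\le e^{-\delta n/2}$. By Chebyshev's inequality, $b=\int g\,dx$ satisfies $1-b\le2/(\delta^2n)=2/\sqrt n$.

For a lattice $L$ of covolume $1$, put $g_L(z)=\sum_\ell g(z-\ell)$. Then
$$
\|g_L-b\|_2^2=\sum_{\ell\in L}\int g(x)g(x-\ell)\,dx-b^2 .
$$
By Siegel's theorem, the average of the right-hand side is $\int g^2dx\le e^{-\delta n/2}$. Choose $L$ for which it does not exceed the average. Since $0\le g_L\le h_{t_n}$, we get
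$$
\|h_{t_n}-1\|_1\le2(1-b)+\|g_L-b\|_2\le\varepsilon_n.\qquad\square
$$

*Theorem 1.2(c) and the lower bound in Theorem 1.1.* For every lattice of covolume $1$ we have $h_t(z)^p\ge\sum_\ell\gamma_t(z-\ell)^p$ when $1<p<\infty$, and $h_t(0)\ge\gamma_t(0)$. By (2.2),
$$
p'\log\|h_t\|_p\ge-\frac n2\log\big(2\pi\kappa(p)t\big)\qquad(1<p\le\infty).
$$
At $t=\tau_p(\eta)$ we have $\|h_t\|_p\le2$. Hence
$$
\tau_p(\eta)\ge\frac{2^{-2p'/n}}{2\pi\kappa(p)} . \tag{4.2}
$$

Now take the lattices $L_n$. By Lemma 4.2, $\limsup\tau_1(\varepsilon)\le1/(2\pi e)$. By (1.2), $\lambda\ge t_n^{-1}\log(1/\varepsilon_n)\to\infty$. Part (a) and (4.2) with $p=\infty$ then show that $\tau_1(\varepsilon)\to1/(2\pi e)$. In particular, the product condition holds.

By (4.2), $\liminf\tau_p(\eta)/\tau_1(\varepsilon)\ge c_p$. Together with (b), this proves (c). Taking $p=\infty$ and $\eta=\varepsilon$, we get $C(\varepsilon)\ge e$. Both theorems are proved. $\square$

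## 5. The critical times of symmetric Gaussian semigroups on $\mathbb T^\infty$

Let $A$ be a real quadratic form on finitely supported sequences, whose restriction to each $\mathbb R^n$ is positive definite. The *symmetric Gaussian semigroup* defined by $A$ is the family of probability measures $\mu_t$ on $\mathbb T^\infty$ with the Fourier coefficients $e^{-tA(k)}$. Here $k$ runs through the finitely supported integer sequences.

For $1\le p\le\infty$ we define the *critical time*
$$
T_p=\inf\{t>0\ |\ \mu_t\text{ has a density in }L^p(\mathbb T^\infty)\}\in[0,\infty].
$$
For diagonal $A$ the measures $\mu_t$ are products, and their critical times are well understood; see Berg [Be] and Bendikov and Saloff-Coste [BS]. For arbitrary $A$ we have

**Theorem 5.1.** *The measure $\mu_t$ is singular for $t<T_1$, and it has a continuous density for $t>eT_1$. In particular, if all $\mu_t$ are absolutely continuous, then all of them have continuous densities. For $0<T_1<\infty$, the possible values of $T_p/T_1$ are exactly those in Table 1.*

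**Table 1. The range of $T_p/T_1$.**

| $p$ | possible values of $T_p/T_1$ |
|---|---|
| $1<p<2$ | $[\,1,\ e\,p^{-1/(p-1)}\,]$ |
| $p=2$ | $[\,1,\ e/2\,]$ |
| $p=\infty$ | $[\,2,\ e\,]$ |

*Proof.* The projection of $\mu_t$ to $\mathbb T^n$ has a density $h^{(n)}_t$, which is the heat kernel of a flat torus. Suppose that $\mu_t$ is not singular. Then the minimum of $\mu_t$ and the Haar measure has a mass $m>0$, and $\int\min(h_t^{(n)},1)\,dz\ge m$ for all $n$. By Lemma 4.1,
$$
\sup_n\|h_s^{(n)}\|_p<\infty\qquad\text{for }s>c_pt .
$$
For $1<p\le2$, the martingale $h_s^{(n)}$ therefore converges in $L^p$ to a density of $\mu_s$. For $p=\infty$ we get $\sum_ke^{-sA(k)}<\infty$, so $\mu_s$ has a continuous density.

Since $c_p\to1$ as $p\to1$, it follows that $T_1\le t$. This proves the first assertions and the bounds $T_p\le c_pT_1$.

Clearly $T_p\ge T_1$. If $\mu_t$ has a bounded density, then the numbers $h_t^{(n)}(0)$ are bounded. By (1.2), $\mu_{t/2}$ then has a density in $L^2$. Hence $T_\infty\ge2T_2\ge2T_1$.

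It remains to show that all values in the table occur.

*The upper ends.* Take the product of the tori $\mathbb R^n/L_n$ from Lemma 4.2 over $n=4^j$, $j\ge1$. The numbers $\varepsilon_{4^j}$ are summable. So for $t>1/(2\pi e)$ the partial products of the heat kernels converge in $L^1$, and $T_1\le1/(2\pi e)$. The estimate preceding (4.2) shows that the $L^p$ norms of the factors are unbounded when $t<1/(2\pi\kappa(p))$. Hence $T_p\ge1/(2\pi\kappa(p))$. It follows that $T_1=1/(2\pi e)$ and $T_p=c_pT_1$.

*The lower ends.* Take $A(k)=\frac12\sum_{j\ge1}k_j^2\log(j+1)$. Then $\sum_ke^{-tA(k)}$ converges for $t>2$, so $T_\infty\le2$ and $T_2\le1$. By the Cauchy–Schwarz inequality and (1.2), the density $g_j$ of the $j$-th factor of $\mu_t$ satisfies
$$
1-\int\sqrt{g_j}\ \ge\ \tfrac18\|g_j-1\|_1^2\ \ge\ \tfrac18(j+1)^{-t}.
$$
For $t\le1$ these numbers are not summable, so $\mu_t$ is singular by Kakutani's theorem [K]. Thus $T_p=1$ for $1\le p\le2$, and $T_\infty=2$.

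*The intermediate values.* Rescale time in the first example so that its $T_1$ is $u\in(0,1]$, and multiply it by the second example. Each critical time of a product is the maximum of those of the two factors. So the product has $T_1=1$, $T_\infty=\max(2,eu)$, and $T_p=\max(1,c_pu)$ for $p\le2$. $\square$

## 6. An application to Voronoi cells and remaining questions

Let $\mathcal V$ be the Voronoi cell of $L$, and put $\rho_T(L)=\sum_{\ell\in L}e^{-|\ell|^2/2T}$. Chung, Dadush, Liu and Peikert [CDLP] proved that
$$
\rho_\sigma(L)\le\gamma_\sigma(\mathcal V)^{-1},\qquad1-\gamma_\sigma(\mathcal V)\le\rho_{4\sigma}(L)-1 .
$$
The first inequality is the limiting case $\beta\to0$ of the following one.

**Corollary 6.1.** *For every lattice $L$, every $\sigma>0$ and every $0<\beta<1$,*
$$
\rho_{\beta\kappa(\beta)\sigma}(L)\le\gamma_\sigma(\mathcal V)^{-1/(1-\beta)} .
$$

*Proof.* Put $t=\beta\sigma$ and $T=\kappa(\beta)t$. On the fundamental domain $\mathcal V$ we have $h_t\ge\det L\cdot\gamma_t$. The function $\gamma_t^\beta$ is proportional to $\gamma_\sigma$. Hence, by (2.2),
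$$
D_\beta(t)\le\log\det L-\frac n2\log(2\pi T)-\frac{\log\gamma_\sigma(\mathcal V)}{1-\beta}.
$$
Now apply (2.3) and the identity $h_T(0)=\det L\,(2\pi T)^{-n/2}\rho_T(L)$. $\square$

As $\beta\to1$ we have $\beta\kappa(\beta)\to e$. Thus, along any sequence of lattices, $\gamma_\sigma(\mathcal V)\to1$ implies $\rho_{c\sigma}(L)\to1$ for every $c<e$.

This fails for $c>e$. By Poltyrev [P], for every $\sigma<1/(2\pi e)$ there are lattices of covolume $1$ with $\gamma_\sigma(\mathcal V)\to1$ as $n\to\infty$. On the other hand, $h_T(0)\ge1$ gives $\rho_T(L)\ge(2\pi T)^{n/2}$.

We leave two questions open.

First, Theorem 1.1 does not give the exact value of $C(\varepsilon)$ for a fixed $\varepsilon$.

Second, the proof of (3.2) needs $\beta\le2$, and we do not know the sharp constant in Theorem 1.2(b) for $2<p<\infty$. By (4.2) it is at least $e\,p^{-1/(p-1)}$. It is at most $e(1-1/p)$, because the Hausdorff–Young inequality gives $\|h_t-1\|_p^{p'}\le h_{p't}(0)-1$.
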